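# A short proof that MSR codes with sub-packetization $(d-k+1)^{\lceil n/2\rceil}$ exist over every field of size at least $n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu, Tang, Han, Bai and Zhang constructed $(n,k)$ minimum storage regenerating codes for every repair degree $k<d<n$, with sub-packetization $(d-k+1)^{\lceil n/2\rceil}$ and field size about $(d-k+1)n/2$. We give a short, self-contained proof of a stronger statement: $n$ field elements suffice, and repair has optimal access. Each node stores a cube of symbols and is assigned one face of the cube. To repair a node, every helper sends that face. One elimination lemma gives both the MDS property and repair.

## 1. Introduction

Throughout, $1\le k<d<n$, $F=\mathbb F_q$, $[n]=\{1,\dots,n\}$, and
$$r=n-k,\qquad w=d-k+1,\qquad m=\lceil n/2\rceil .$$

An $(n,k)$ *MDS array code* with *sub-packetization* $N$ is a subspace of $(F^N)^n$ of dimension $kN$ in which any $k$ of the *nodes* $c_1,\dots,c_n$ determine the codeword. It is a *minimum storage regenerating (MSR) code with repair degree $d$* if every node can be recovered from any $d$ other nodes, the *helpers*, by downloading $N/w$ symbols from each. This meets the cut-set bound of [2]. The code has *optimal access* if the downloaded symbols are stored symbols rather than linear combinations of them.

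The main result of Li, Liu, Tang, Han, Bai and Zhang is the following.

**Theorem A** ([1, Theorems 1–3 and Remark 1]). *There is an explicit $(n,k)$ MSR code with repair degree $d$ and $N=w^m$ over $\mathbb F_q$ whenever*
$$
q>\begin{cases} m(w+2), & w=2,\\ m(w+1), & 2<w<r,\\ mw, & w=r.\end{cases}\tag{1}
$$

We prove:

**Theorem B.** *For every prime power $q\ge n$ there is an explicit $(n,k)$ MSR code with repair degree $d$ and $N=w^m$ over $\mathbb F_q$. It has optimal access, and the positions a helper reads depend only on the failed node.*

Every case of (1) gives $q>2m\ge n$, so Theorem B implies Theorem A.

### Previous results

| Construction | $N$ | Field condition |
|---|---|---|
| Ye–Barg [3], optimal access | $w^n$ | $q>n$ |
| Chen–Barg [4], optimal access | $w^n$ | $q\ge n+w-1$ |
| Liu–Li–Tang [5], optimal access | $w^m$ | $q>n+mw$ |
| Zhang–Zhou [6] | $w^m$ | $q\ge wn$ |
| Li et al. [1] | $w^m$ | (1) |
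| Li–Tang–Song [7] (October 2026) | $w^m$ | $q>mw$ and $\gcd(w,q-1)=1$ |
| **Theorem B**, optimal access | $w^m$ | $q\ge n$ |

The rows for [5] and [6] are as reported in [1].

Smaller sub-packetization is known under other conditions. Li, Wang, Hu and Ye [8] obtain $w^{\lceil n/(w+1)\rceil}$, and $w^{\lceil n/w\rceil}$ with optimal access, over fields of size at least $nw$. There are also constructions for $w\le4$ [9] and for low rates [10]. For $d=n-1$, sub-packetization $r^{\lceil n/r\rceil}$ is attainable over fields of size about $n$ [11, 12], so the gain in parameters in Theorem B concerns $d<n-1$.

### What is new

To my knowledge, Theorem B and the following two steps of its proof are new.

1. **One eigenvalue per node.** The codes of [1, 6, 7] pair a diagonal matrix having $w$ distinct eigenvalues with a matrix of a different kind. We pair an upper and a lower triangular matrix, each with constant diagonal. One field element per node is then enough, and the case distinctions on $w$ and $q$ disappear.
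2. **Repair through an eigenvector.** A polynomial of degree less than $w$ turns the lost content into an eigenvector. Repair then becomes a second application of the lemma that gives the MDS property. One argument covers all nodes, helper sets and repair degrees.

The proof needs none of the digit-insertion identities of [1], its five-case formula for products with select matrices (Lemma 2 and Appendix B there), or its three assignments of coefficients. Compared with [7], it needs no four-case computation of matrix differences, no separate reduction of $d<n-1$ to $d=n-1$, and no gcd condition. That condition prevents the result of [7] from implying Theorem A.

The other ingredients are known. The form (2) of the parity checks, with each matrix acting on one digit of the index, is due to Ye and Barg [3]. Two nodes share a digit in [1, 5, 6, 7]. The lemma in Section 3 is Lemma 1 of [7], which extends the commutative case in [3]; we prove it in full by a condensed form of the same elimination. Property (c) below is the eigenvector test for observability from control theory [13].

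Sections 2–4 are the whole proof of Theorem B. Section 5 is a supplement showing that the argument also applies to the particular codes of [1].

## 2. The code

Pair the nodes as $\{1,2\},\{3,4\},\dots$, and write $i'$ for the partner of $i$. If $n$ is odd, node $n$ has no partner, and statements about its partner are void.

Choose distinct $a_1,\dots,a_n\in F$ and $\theta\in F\setminus\{0,1\}$. This is possible because $q\ge n\ge3$. Put $\delta_i=a_i-a_{i'}$, or $\delta_i=1$ if $i$ has no partner. Let $U$ be the $w\times w$ matrix with ones strictly above the diagonal and zeros elsewhere, and let $e_1,\dots,e_w$ be the standard column vectors. Define
$$
\begin{aligned}
M_i&=a_iI+\delta_iU, & P_i&=e_1e_1^{\top} &&(i\text{ odd}),\\
M_i&=a_iI+\delta_i\theta\,U^{\top}, & P_i&=e_we_w^{\top} &&(i\text{ even}).
\end{aligned}
$$

We use four properties of these matrices.

**(a)** *$M_i$ is triangular, and it shares no eigenvalue with $M_j$ for $j\notin\{i,i'\}$.*

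Its only eigenvalue is $a_i$.

**(b)** *$M_i-M_{i'}$ is invertible.*

The difference is $\delta_i(I+U+\theta U^{\top})$. The matrix in parentheses has $1$ on and above the diagonal and $\theta$ below it. Subtracting $\theta$ times the first row from every other row makes it triangular with diagonal $1,1-\theta,\dots,1-\theta$.

**(c)** *$P_i$ has rank one, and $P_ix\ne0$ for every eigenvector $x$ of $M_i$.*

The kernel of $U$ is spanned by $e_1$, and the kernel of $U^\top$ is spanned by $e_w$.

**(d)** *$P_iM_{i'}=\mu_iP_i$, where $\mu_i$ is an eigenvalue of $M_{i'}$ but not of $M_i$.*

The first row of $U^\top$ and the last row of $U$ are zero, so this holds with $\mu_i=a_{i'}$.

Each node stores a $w\times\dots\times w$ array with $m$ directions, that is, an element of $V=(F^w)^{\otimes m}$. Thus $N=w^m$. Node $i$ is assigned direction $g=\lceil i/2\rceil$. Let
$$A_i=I^{\otimes(g-1)}\otimes M_i\otimes I^{\otimes(m-g)},\qquad \Pi_i=I^{\otimes(g-1)}\otimes P_i\otimes I^{\otimes(m-g)}.$$
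These operators apply $M_i$ and $P_i$ to every line of the array in direction $g$. So $A_i$ has the same eigenvalues as $M_i$, the rank of $\Pi_i$ is $N/w$, and operators acting in different directions commute.

The code consists of all $(c_1,\dots,c_n)\in V^n$ with
$$\sum_{j=1}^nA_j^{\,t}c_j=0\qquad(0\le t<r).\tag{2}$$

To repair node $i$, helper $j$ sends $\Pi_ic_j$. This is one face of its array: the $N/w$ stored symbols whose $g$-th index is $1$ (for odd $i$) or $w$ (for even $i$).

## 3. The elimination lemma

**Lemma.** *Let $S\subseteq[n]$, and let $B_j$ $(j\in S)$ be operators on $V$. Suppose that for all distinct $j,l\in S$ the difference $B_j-B_l$ is invertible, and that $B_j$ and $B_l$ commute unless $j$ and $l$ are partners. If*
$$\sum_{j\in S}B_j^{\,t}y_j=0\qquad(0\le t<|S|),$$
*then every $y_j$ is zero.*

*Proof.* We use induction on $|S|$; the empty case is trivial. Fix $l\in S$. Put $D=B_{l'}-B_l$ if $l$ has a partner in $S$, and $D=I$ otherwise.

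For $j\ne l$, the invertible operator $E_j=D^{-1}(B_j-B_l)$ commutes with $B_j$. Indeed, if $j=l'$ then $E_j=I$, and otherwise $B_j$ commutes with $B_l$ and $D$.

Subtract $B_l$ times equation $t$ from equation $t+1$, and apply $D^{-1}$. This gives
$$\sum_{j\in S\setminus\{l\}}B_j^{\,t}(E_jy_j)=0\qquad(0\le t<|S|-1).$$
By induction $y_j=0$ for $j\neq l$. The original equation for $t=0$ then gives $y_l=0$. ∎

To check the hypothesis we use a standard fact:

$(\ast)$ *Commuting operators with no common eigenvalue have an invertible difference.*

Indeed, both operators preserve the kernel of their difference and agree on it, so a nonzero kernel would give a common eigenvalue. (Eigenvalues are meant over the algebraic closure; all of ours lie in $F$.)

## 4. Proof of Theorem B

**The MDS property.** The differences $A_j-A_l$ are invertible, by (b) for partners and by (a) and $(\ast)$ otherwise. If a codeword vanishes on $k$ nodes, the lemma with $B_j=A_j$, applied to the other $r$ nodes, shows that it is zero. So any $k$ nodes determine the codeword, and the dimension is at most $kN$. The dimension is also at least $kN$, since (2) consists of $rN$ linear equations.

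**Repair.** Fix a node $i$ and a set $H$ of $d$ other nodes. Write $\Pi=\Pi_i$ and $S=[n]\setminus H$, so that $i\in S$ and $|S|=r-w+1$. By linearity, it suffices to show that a codeword with $\Pi c_j=0$ for all $j\in H$ has $c_i=0$. Suppose that $c_i\ne0$.

*Step 1: pass to an eigenvector.* Let $\lambda_1,\dots,\lambda_w$ be the diagonal entries of the triangular matrix $M_i$. Then $\prod_u(A_i-\lambda_uI)=0$. Apply these factors to $c_i$ one at a time, and let $v$ be the last nonzero vector in the sequence, possibly $c_i$ itself. Then
$$v=p(A_i)c_i,\qquad \deg p<w,\qquad A_iv=\lambda v,$$
for a polynomial $p$ and an eigenvalue $\lambda$ of $M_i$. Every nonzero line of $v$ in the direction of node $i$ is an eigenvector of $M_i$. Hence $\Pi v\ne0$ by (c).

*Step 2: apply the lemma.* Put
$$B_i=\lambda I,\qquad B_{i'}=\mu_iI,\qquad B_j=A_j\quad(j\ne i,i').$$
These operators satisfy the hypotheses of the lemma. Indeed, we have only replaced $A_i$ and $A_{i'}$ each by one of its own eigenvalues, and $\lambda\ne\mu_i$ by (d).

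For $j\ne i$ we have $\Pi A_j=B_j\Pi$. This is (d) when $j=i'$, and commutativity otherwise. Set $y_j=\Pi\,p(A_j)c_j$. Then
$$\Pi A_j^{\,t}\,p(A_j)c_j=B_j^{\,t}y_j\qquad\text{for all } j \text{ and } t,$$
where the case $j=i$ uses $A_iv=\lambda v$. For $j\in H$ we also have $y_j=p(B_j)\Pi c_j=0$.

For $0\le t\le r-w$ the polynomial $x^tp(x)$ has degree less than $r$, so (2) gives $\sum_jA_j^{\,t}p(A_j)c_j=0$. Applying $\Pi$ yields
$$\sum_{j\in S}B_j^{\,t}y_j=0\qquad(0\le t<|S|).$$
The lemma gives $\Pi v=y_i=0$, contradicting Step 1. ∎

## 5. Supplement: the codes of [1]

### The code $\mathcal C_1$

Section 4 used only (a)–(d). The clause "but not of $M_i$" in (d) is needed only when $i'\in S$. It can therefore be dropped when $w=r$, since then $S=\{i\}$.

Let $Q$ be the identity matrix with its first row replaced by the all-ones row $\mathbf 1^\top$. After renumbering the nodes, Construction 1 of [1] is the code (2) in which each pair has its own vectors $\alpha,\beta\in F^w$ and
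$$M_i=Q^{-1}\operatorname{diag}(\alpha)\,Q,\qquad P_i=e_1e_1^\top,\qquad M_{i'}=\operatorname{diag}(\beta),\qquad P_{i'}=e_1\mathbf 1^\top .$$
Indeed, $M_i^t$ has diagonal entries $\alpha_u^t$, entries $\alpha_1^t-\alpha_u^t$ in positions $(1,u)$ for $u>1$, and zeros elsewhere. For odd $n$, omit the last node.

The hypotheses of [1, Theorems 1 and 2] give our four properties.

- Different pairs use disjoint sets of values. This gives (a).
- $\alpha_u\ne\beta_u$ for all $u$. This gives (b), since both matrices are upper triangular.
- Each of $\alpha$ and $\beta$ has distinct entries. Up to scaling, the eigenvectors of $M_i$ are then $e_1$ and the $e_u-e_1$ with $u>1$, and those of $M_{i'}$ are the $e_u$. This gives (c).
- If $w<r$, then $\beta_1$ does not occur in $\alpha$ and $\alpha_1$ does not occur in $\beta$. Since $P_iM_{i'}=\beta_1P_i$ and $P_{i'}M_i=\alpha_1P_{i'}$, this gives (d).

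To meet these hypotheses, give each pair its own distinct elements $z_1,z_2,\dots$. As in [1, Theorem 3], take $\alpha=(z_1,\dots,z_w)$ and
$$\beta=\begin{cases}(z_3,z_4),&w=2,\\ (z_{w+1},z_3,\dots,z_w,z_2),&2<w<r,\\ (z_2,\dots,z_w,z_1),&w=r.\end{cases}$$
This uses $w+2$, $w+1$ or $w$ elements per pair. So $\mathcal C_1$ itself is an MSR code under (1).

### The code $\mathcal C_2$

The secondary result of [1] (Theorems 4 and 5) concerns near-optimal repair with $d=n-1$. We include it for completeness and claim no novelty for it.

Let $n=sn_0$ with $2\le r<n_0$, and now put $m=\lceil n_0/2\rceil$ and $N=r^m$. Take $s$ copies of the operators just described, for length $n_0$ and $w=r$, using disjoint sets of values in different copies. This is possible when $q\ge smr$. Define the code by (2).

All the $A_j$ are upper triangular in lexicographic order, and their diagonal entries at any one position are distinct. Suppose a nonzero codeword were supported on $r$ nodes. At the last position where some node is nonzero, (2) would give a nonzero solution of a nonsingular scalar Vandermonde system. So the code is MDS.

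To repair node $i$, download its $s-1$ other copies in full, and $\Pi_ic_j$ from the remaining $n-s$ nodes. For each of the latter, $\Pi_iA_j$ is either $A_j\Pi_i$ or a scalar multiple of $\Pi_i$. So if all downloads vanish, (2) gives $\Pi_i\,p(A_i)c_i=0$ whenever $\deg p<r$, and Step 1 forces $c_i=0$. The bandwidth is
$$(s-1)N+\frac{(n-s)N}{r}=\Bigl(1+\frac{(s-1)(r-1)}{n-1}\Bigr)\frac{(n-1)N}{r},$$
as in [1].

## References

1. J. Li, Y. Liu, X. Tang, Y. S. Han, B. Bai and G. Zhang, *MDS array codes with (near) optimal repair bandwidth for all admissible repair degrees*, arXiv:2302.09325.
2. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright and K. Ramchandran, *Network coding for distributed storage systems*, IEEE Trans. Inf. Theory 56 (2010).
3. M. Ye and A. Barg, *Explicit constructions of high-rate MDS array codes with optimal repair bandwidth*, arXiv:1604.00454.
4. Z. Chen and A. Barg, *Explicit constructions of MSR codes for clustered distributed storage: The rack-aware storage model*, arXiv:1901.04419.
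5. Y. Liu, J. Li and X. Tang, *A generic transformation to generate MDS storage codes with $\delta$-optimal access property*, arXiv:2107.07733.
6. Z. Zhang and L. Zhou, *A vertical-horizontal framework for building rack-aware regenerating codes*, IEEE Trans. Inf. Theory 69 (2023).
7. J. Li, X. Tang and L. Song, *New minimum storage regenerating codes with small sub-packetization levels for all admissible repair degrees*, arXiv:2610.15329.
8. G. Li, N. Wang, S. Hu and M. Ye, *MSR codes with linear field size and smallest sub-packetization for any number of helper nodes*, arXiv:2303.10467.
9. M. Vajha, S. B. Balaji and P. V. Kumar, *Small-d MSR codes with optimal access, optimal sub-packetization and linear field size*, arXiv:1804.00598.
10. K. V. Rashmi, N. B. Shah and P. V. Kumar, *Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction*, IEEE Trans. Inf. Theory 57 (2011).
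11. M. Ye and A. Barg, *Explicit constructions of optimal-access MDS codes with nearly optimal sub-packetization*, arXiv:1605.08630.
12. B. Sasidharan, M. Vajha and P. V. Kumar, *An explicit, coupled-layer construction of a high-rate MSR code with low sub-packetization level, small field size and all-node repair*, arXiv:1607.07335.
13. M. L. J. Hautus, *Controllability and observability conditions of linear autonomous systems*, Indag. Math. 31 (1969).
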